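\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\roo}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\ppp}{\mathtt{p}}
\newcommand{\qqq}{\mathtt{q}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\www}{\mathtt{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
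\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Open set conditions in metric spaces]{Quasi-multiplicative Moran constructions and open set conditions in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the limit set of a tractable quasi-multiplicative Moran construction in an arbitrary metric space has positive Hausdorff measure at the zero of the pressure. Positivity is equivalent to finite clustering and to Ahlfors regularity. For the corresponding iterated function systems, irreducible affine ones included, it implies the strong open set condition. For properly semiconformal systems, we extend the equivalence of separation conditions due to Rajala and Vilppolainen from doubling to locally compact spaces. Under these conditions the measure is positive exactly when the invariant set is doubling, and otherwise at most a power of the logarithm is lost.
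\end{abstract}

\maketitle

\section{Introduction}

In a Moran construction one starts from a tree of nested compact sets and keeps the points that survive at every level. The pieces of each level cover the resulting \emph{limit set} $E$. These covers show that the Hausdorff dimension of $E$ is at most the zero $t$ of the topological pressure. A basic problem is to decide, from the way the pieces are placed, whether $\HH^t(E)>0$.

For self-similar sets in $\R^n$, the open set condition (OSC) is sufficient by P.~A.~P.~Moran \cite{M} and J.~E.~Hutchinson \cite{H}. Building on \cite{BG}, A.~Schief \cite{S94} proved that it is necessary, even in its strong form (SOSC). This was extended to self-conformal sets in \cite{PRSS} and to controlled Moran constructions in \cite{KV}. Schief \cite{S96} also found that the equivalence breaks down in general complete metric spaces, and Z.~Balogh and H.~Rohner \cite{BR} recovered it for bijective similitudes of doubling spaces. The most general metric result known to us is due to T.~Rajala and M.~Vilppolainen \cite[Theorem 4.9]{RV}: for a properly semiconformal iterated function system in a complete doubling space, the ball condition, $\HH^t(E)>0$, the OSC and the SOSC are equivalent. K.~Okamura \cite{O} has recently treated surjective similitudes of semimetric spaces, again under a doubling assumption.

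The theorem of Rajala and Vilppolainen has three hypotheses: doubling, properness and semiconformality. We determine what each of them is needed for. In Theorem \ref{thm:main} we show that, for properly semiconformal systems, the three separation conditions are equivalent in every \emph{locally compact} complete space, and that $\HH^t(E)>0$ holds if and only if they hold and $E$ itself is doubling. All four conditions are equivalent, with neither doubling nor properness among the assumptions, if the space is locally compact and the maps are open. They are also equivalent for every semiconformal system on an Ahlfors regular space. Conversely, $\HH^t(E)>0$ forces $E$ to be doubling and the restriction of the system to $E$ to be properly semiconformal. In this intrinsic form the two hypotheses are therefore necessary; see Corollary \ref{cor:intrinsic}.

For the deduction of separation from positive measure, none of the three hypotheses is needed. Theorem \ref{thm:moran} characterizes $\HH^t(E)>0$ for all tractable quasi-multiplicative constructions in arbitrary metric spaces, and Theorem \ref{thm:sosc} deduces the SOSC. One of the equivalent conditions is Ahlfors regularity. That equivalence was known for self-conformal sets and other quasi self-similar sets in $\R^n$ \cite{FF,AKT}. For self-affine sets of dimension at most one it was proved by B.~B\'ar\'any, A.~K\"aenm\"aki and H.~Yu \cite{BKY} in the planar, irreducible, dominated and strongly separated case. Corollary \ref{cor:affine} gives it, together with the analogue of Schief's theorem, for irreducible affine systems in every $\R^n$, with no domination or separation assumed.

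One would most like the four conditions to be equivalent with no hypotheses at all. This is false, and we show by examples that none of local compactness, properness, doubling of $E$, tractability and quasi-multiplicativity can simply be omitted. We also measure the failure. If $E$ is not doubling, the SOSC for a properly semiconformal system still gives positive packing measure, and positive Hausdorff measure for a gauge $r^t\log(1/r)^\gamma$. No single $\gamma$ works for all systems.

Section \ref{sec:prelim} fixes the notation and contains three lemmas. Section \ref{sec:moran} treats Moran constructions, and Section \ref{sec:ifs} applies the results to iterated function systems that need not be conformal. The semiconformal case is the subject of Section \ref{sec:semi}. Section \ref{sec:gauge} deals with limit sets that are not doubling.

\section{Notation and preliminaries}\label{sec:prelim}

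Throughout, $(M,d)$ is a metric space and $B(x,r)$ is an open ball. A space is \emph{doubling} if every ball can be covered by a bounded number of balls of half the radius. It is \emph{Ahlfors $Q$-regular} if it carries a Borel measure giving each ball $B(x,r)$, with $r$ less than the diameter of the space, a mass comparable to $r^Q$. A complete Ahlfors $Q$-regular space is doubling, and $\HH^Q$ is such a measure on it; see \cite{He}.

We write $\HH^g$ for the Hausdorff measure with a continuous gauge $g$. We use the \emph{mass distribution principle} in the following form. If $m$ is a finite Borel measure and $m(B(x,r))\le Cg(r)$ for all $x\in F$ and $0<r<r_1$, then $C\HH^g(F)$ is at least the outer $m$-measure of $F$.

Let $I$ be a finite set with $\#I\ge2$. We denote by $I^*$ the set of nonempty finite words and by $I^\infty$ the set of infinite words. The length of $\iii\in I^*$ is $|\iii|$, and $\iii^-$ is $\iii$ without its last letter. The prefix of $\omega$ of length $n$ is $\omega|_n$, and the \emph{cylinder} $[\iii]$ consists of the infinite words with prefix $\iii$. We write $\iii\perp\jjj$ if $[\iii]\cap[\jjj]=\emptyset$.

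\begin{definition}
Let $X_\iii\subset M$, $\iii\in I^*$, be compact sets with $s_\iii:=\diam(X_\iii)>0$. They form a \emph{weakly controlled Moran construction (WCMC)} if there are $D\ge1$, $c>0$ and $0<\roo<1$ such that, for all $\iii,\jjj\in I^*$ and $j\in I$,
\begin{enumerate}
\item[(W1)] $X_{\iii j}\subset X_\iii$,
\item[(W2)] $s_\iii\le c\roo^{|\iii|}$,
\item[(W3)] $s_{\iii\jjj}\le Ds_\iii s_\jjj$,
\item[(W4)] $s_{\iii j}\ge D^{-1}s_\iii$.
\end{enumerate}
The WCMC is \emph{quasi-multiplicative} if there is also an integer $L\ge0$ such that
\begin{enumerate}
\item[(Q)] for all $\iii,\jjj\in I^*$ there is a possibly empty word $\kkk$ with $|\kkk|\le L$ and $s_{\iii\kkk\jjj}\ge D^{-1}s_\iii s_\jjj$.
\end{enumerate}
\end{definition}

By \cite[Lemma 2.2]{RV}, this notion of a WCMC agrees with the original one. The case $L=0$ gives the controlled Moran constructions of \cite{KV}. We may enlarge $D$ whenever convenient. Let $N_L$ be the number of words of length at most $L$, the empty word included.

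Define $\pi\colon I^\infty\to M$ by $\{\pi(\omega)\}=\bigcap_nX_{\omega|_n}$. We call $\omega$ an \emph{address} of $\pi(\omega)$, and we put $E=\pi(I^\infty)$ and $E_\iii=\pi([\iii])$. The letter $t$ always denotes the unique zero, necessarily positive, of the pressure
\[
P(u)=\lim_{n\to\infty}\frac1n\log\sum_{\iii\in I^n}s_\iii^u;
\]
see \cite[Section 2]{RV}. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $\#I$, $D$, $L$ and $t$. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

Let $r_0=\min_{i\in I}s_i$. For $0<r<r_0$ and $x\in E$ put
\begin{align*}
Z(r)&=\{\iii\in I^*:|\iii|\ge2,\ s_\iii\le r<s_{\iii^-}\},\\
Z(x,r)&=\{\iii\in Z(r):X_\iii\cap B(x,r)\ne\emptyset\}.
\end{align*}
The cylinders $[\iii]$, $\iii\in Z(r)$, partition $I^\infty$, and $r/D<s_\iii\le r$ for these words. Set
\[
K=\sup\{\#Z(x,r):x\in E,\ 0<r<r_0\}\in[1,\infty].
\]
We recall three notions from \cite{KV,RV}. The \emph{finite clustering property} means that $\sup_{x\in E}\limsup_{r\downarrow0}\#Z(x,r)<\infty$. The \emph{ball condition} asks for a $\delta\in(0,1)$ with the following property: for every $x\in E$ and all sufficiently small $r$, there are pairwise disjoint balls $B(x_\iii,\delta r)$, $\iii\in Z(x,r)$, with $\dist(x_\iii,X_\iii)<r$. Note that their centres lie in $B(x,3r)$. Finally, a WCMC is \emph{tractable} if there is $C\ge1$ such that $\dist(X_{\hhh\iii},X_{\hhh\jjj})\le Cs_\hhh r$ whenever $\hhh\in I^*$, $\iii,\jjj\in Z(r)$ and $\dist(X_\iii,X_\jjj)\le r$.

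\begin{lemma}\label{lem:lip}
For a tractable WCMC we may choose $D$ so that
\begin{equation}\label{eq:lip}
d(\pi(\hhh\omega),\pi(\hhh\tau))\le Ds_\hhh\, d(\pi(\omega),\pi(\tau))
\end{equation}
for all $\hhh\in I^*$ and $\omega,\tau\in I^\infty$.
\end{lemma}

\begin{proof}
Let $a=d(\pi(\omega),\pi(\tau))$. If $a\ge r_0$, the left-hand side is at most $s_\hhh\le s_\hhh a/r_0$. Otherwise take $a<r<r_0$, and let $\iii,\jjj\in Z(r)$ be prefixes of $\omega$ and $\tau$. The left-hand side is at most
\[
s_{\hhh\iii}+\dist(X_{\hhh\iii},X_{\hhh\jjj})+s_{\hhh\jjj}\le(C+2D)s_\hhh r.
\]
Let $r\downarrow a$ and enlarge $D$.
\end{proof}

The existence of the following measure is well known; see D.-J.~Feng \cite{F11}. We include the short proof.

\begin{lemma}\label{lem:gibbs}
For a quasi-multiplicative WCMC there is a Borel probability measure $\mu$ on $I^\infty$ with $\mu([\iii])\asymp s_\iii^t$ for all $\iii\in I^*$. The measure $m=\mu\circ\pi^{-1}$ satisfies
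\begin{equation}\label{eq:balls}
r^t\lesssim m(B(x,r))\lesssim\#Z(x,r)\,r^t\qquad(x\in E,\ 0<r<r_0).
\end{equation}
\end{lemma}

\begin{proof}
Write $S_n=\sum_{\jjj\in I^n}s_\jjj^t$ and fix $\iii\in I^*$. For $\jjj\in I^n$ choose $\kkk$ by (Q) and put $\jjj'=(\kkk\jjj)|_n$. Then $s_{\iii\jjj'}\ge D^{-1}s_\iii s_\jjj$. The map $\jjj\mapsto\jjj'$ is at most $N_L$-to-one, because $\kkk\jjj$ extends $\jjj'$ by at most $L$ letters. Together with (W3), this gives
\begin{equation}\label{eq:sums}
(N_LD^t)^{-1}s_\iii^tS_n\le\sum_{\jjj\in I^n}s_{\iii\jjj}^t\le D^ts_\iii^tS_n.
\end{equation}
Hence $(N_LD^t)^{-1}S_kS_n\le S_{k+n}\le D^tS_kS_n$. Since $P(t)=0$, iteration yields $D^{-t}\le S_n\le N_LD^t$. Fix $\tau\in I^\infty$, and let $\mu$ be a weak$^*$ accumulation point of the measures $S_n^{-1}\sum_{\jjj\in I^n}s_\jjj^t\delta_{\jjj\tau}$. Cylinders are open and closed, so \eqref{eq:sums} gives $\mu([\iii])\asymp s_\iii^t$.

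The set $\pi^{-1}(B(x,r))$ contains $[\iii]$ for some $\iii\in Z(r/2)$, and it is covered by the cylinders $[\iii]$, $\iii\in Z(x,r)$. This proves \eqref{eq:balls}.
\end{proof}

The last lemma will be used to produce large clusters.

\begin{lemma}\label{lem:branch}
Let $\www\in I^*$, $\omega\in[\www]$ and $r=s_\www/2<r_0$. Suppose that $\omega_1,\dots,\omega_N\in I^\infty\setminus[\www]$ satisfy $d(\pi(\omega_l),\pi(\omega))<r$, and that the positions $n_l$ at which $\omega_l$ first differs from $\omega$ are distinct. Then $\#Z(\pi(\omega),r)\ge N$.
\end{lemma}

\begin{proof}
The prefix $\iii_l\in Z(r)$ of $\omega_l$ belongs to $Z(\pi(\omega),r)$. It is not a prefix of $\www$, since $s_{\iii_l}<s_\www$. As $n_l\le|\www|$, it follows that $|\iii_l|\ge n_l$. Thus $\iii_l$ determines $n_l$, and the words $\iii_l$ are distinct.
\end{proof}

\section{Separation conditions for quasi-multiplicative constructions}\label{sec:moran}

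We begin by computing the Hausdorff measure up to a constant. The idea of copying one cluster into every cylinder is that of \cite[Theorem 3.9]{KV}; see also \cite{FF,AKT}. Condition (Q) lets us copy a fixed proportion of the cluster, which is enough.

\begin{proposition}\label{prop:size}
For a tractable quasi-multiplicative WCMC we have $\HH^t(E)\asymp1/K$, where $1/\infty=0$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:balls} and the mass distribution principle. For the upper bound, fix $x\in E$ and $0<r<r_0$, and let $N=\#Z(x,r)$. We must show that $\HH^t(E)\lesssim1/N$.

Let $\hhh\in I^*$. By (Q) and the pigeonhole principle, there are a word $\kkk$ and a set $Z'\subset Z(x,r)$ with $\#Z'\ge N/N_L$ such that $s_{\hhh\kkk\iii}\ge D^{-2}s_\hhh r$ for all $\iii\in Z'$. Put $A_\hhh=\bigcup_{\iii\in Z'}[\hhh\kkk\iii]\subset[\hhh]$. Then $\mu(A_\hhh)\gtrsim Nr^ts_\hhh^t$. Since $E_\iii\subset B(x,2r)$ for $\iii\in Z'$, \eqref{eq:lip} gives $\diam(\pi(A_\hhh))\le4Ds_\hhh r$. Therefore
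\begin{equation}\label{eq:save}
\diam(\pi(A_\hhh))^t\lesssim\mu(A_\hhh)/N\quad\text{and}\quad\mu(A_\hhh)\ge p\,\mu([\hhh]),
\end{equation}
where $0<p<1$ does not depend on $\hhh$.

Fix $n\in\N$ and partition $I^\infty$ into the cylinders of level $n$. Remove $A_\hhh$ from each cylinder $[\hhh]$ of the partition. What remains is a finite disjoint union of cylinders of level at least $n$, and we repeat the operation on these. After $k$ rounds, the removed sets are pairwise disjoint and the remaining cylinders have total measure at most $(1-p)^k$. The projections of the removed sets and of the remaining cylinders cover $E$, and have diameter at most $c\roo^n$. By \eqref{eq:save} and Lemma \ref{lem:gibbs}, the sum of the $t$-th powers of these diameters is $\lesssim1/N+(1-p)^k$. Let $k$ and $n$ tend to infinity.
\end{proof}

The centres in the ball condition may lie outside $E$, and in a large space this makes the condition very weak. The following intrinsic version says that every piece has an interior of its own, much as dyadic cubes do.

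\begin{definition}
A WCMC satisfies the \emph{interior ball condition} if there are $\delta>0$ and points $x_\iii\in E_\iii$, $\iii\in I^*$, such that
\[
\dist(x_\iii,E_\jjj)\ge\delta s_\iii\qquad\text{whenever }\jjj\perp\iii.
\]
\end{definition}

Schief's method of choosing a piece with the largest number of neighbours relies on conformality. Instead we stack near-overlaps on top of each other, an idea that goes back to C.~Bandt and S.~Graf \cite{BG}.

\begin{proposition}\label{prop:interior}
A tractable quasi-multiplicative WCMC with $K<\infty$ satisfies the interior ball condition.
\end{proposition}

\begin{proof}
Call $\uuu\in I^*$ \emph{$\eps$-exposed} if for every $x\in E_\uuu$ there is $\tau\notin[\uuu]$ with $d(x,\pi(\tau))<\eps s_\uuu$. Suppose that the interior ball condition fails. Then $\eps$-exposed words exist for every $\eps>0$.

Fix $N$. Choose $\uuu_N,\dots,\uuu_1$, in this order, so that $\uuu_l$ is $\eps_l$-exposed, where
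\[
\eps_l=\tfrac12D^{-2-a_l},\qquad a_l=\sum_{j=l+1}^N(L+|\uuu_j|).
\]
Take $\ppp_0\in I^*$ with $s_{\ppp_0}<r_0$. For $l=1,\dots,N$ use (Q) to define $\ppp_l=\ppp_{l-1}\kkk_l\uuu_l$ with $|\kkk_l|\le L$ and $s_{\ppp_l}\ge D^{-1}s_{\ppp_{l-1}}s_{\uuu_l}$.

Let $\omega\in[\ppp_N]$. Given $l$, write $\omega=\ppp_{l-1}\kkk_l\omega'$ with $\omega'\in[\uuu_l]$. Choose $\tau\notin[\uuu_l]$ with $d(\pi(\omega'),\pi(\tau))<\eps_ls_{\uuu_l}$, and put $\omega_l=\ppp_{l-1}\kkk_l\tau$. By \eqref{eq:lip} and (W4),
\[
d(\pi(\omega),\pi(\omega_l))<Ds_{\ppp_{l-1}}\eps_ls_{\uuu_l}\le D^2\eps_ls_{\ppp_l}\le D^{2+a_l}\eps_ls_{\ppp_N}=\tfrac12s_{\ppp_N}.
\]
The word $\omega_l$ first differs from $\omega$ at a position in $(|\ppp_{l-1}|,|\ppp_l|]$. Lemma \ref{lem:branch} gives $K\ge N$, and $N$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:moran}
For a tractable quasi-multiplicative WCMC in any metric space $M$, the following are equivalent:
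\begin{enumerate}
\item $\HH^t(E)>0$.
\item The finite clustering property holds.
\item $K<\infty$.
\item $E$ is Ahlfors $t$-regular.
\item $E$ is doubling and the interior ball condition holds.
\end{enumerate}
These conditions imply the ball condition, and are equivalent to it if $M$ is doubling.
\end{theorem}

\begin{proof}
Proposition \ref{prop:size} shows that (1) and (3) are equivalent, and (3) trivially implies (2). Under (2) there is an $N$ such that the sets
\[
\{x\in E:\#Z(x,r)\le N\text{ for all }r<1/n\}
\]
exhaust $E$ as $n\to\infty$. One of them has positive outer $m$-measure, so \eqref{eq:balls} and the mass distribution principle give (1). By \eqref{eq:balls}, (3) implies (4), and (4) implies (1).

Together, (3) and (4) imply (5) by Proposition \ref{prop:interior}. Under the interior ball condition, the points $x_\iii$, $\iii\in Z(x,r)$, lie in $E\cap B(x,2r)$ at mutual distances at least $\delta r/D$. This gives the ball condition, and it gives (3) if $E$ is doubling. Finally, if $M$ is doubling, then $B(x,3r)$ contains the centres of only boundedly many disjoint balls of radius $\delta r$. The ball condition then implies (2).
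\end{proof}

For controlled Moran constructions in doubling spaces, the equivalence of (1) and (2) is contained in \cite[Propositions 3.1 and 3.9]{RV}, where it is reduced to \cite{KV} by Assouad's embedding theorem.

\begin{remark}
Tractability cannot be omitted. In the construction of the middle-third Cantor set, replace each interval $X_\iii\subset[0,\frac13]$ by $[0,3^{-|\iii|}]$. The result satisfies (Q) with $L=0$ and has $\HH^t(E)>0$, but finite clustering fails at the origin.
\end{remark}

\section{Tractable iterated function systems}\label{sec:ifs}

Let $M$ be complete. An \emph{iterated function system (IFS)} is a family $\{\varphi_i\}_{i\in I}$ of injective contractions of $M$. Let $E=\bigcup_i\varphi_i(E)$ be its compact invariant set, and assume that $\diam(E)>0$. We write $\varphi_\iii=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$ and take $X_\iii=E_\iii=\varphi_\iii(E)$. The IFS is \emph{tractable} if these sets form a WCMC and
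\begin{equation}\label{eq:ifslip}
d(\varphi_\iii(x),\varphi_\iii(y))\le Ds_\iii\,d(x,y)\qquad(\iii\in I^*,\ x,y\in M).
\end{equation}
The WCMC is then tractable as well, and we attribute its properties to the IFS.

As in \cite{RV}, a nonempty open set $U$ is \emph{feasible} if $\varphi_\iii(U)\cap\varphi_\jjj(U)=\emptyset$ whenever $\iii\perp\jjj$. The \emph{OSC} holds if there is a feasible set, and the \emph{SOSC} holds if some feasible set meets $E$. We call $x\in E$ a \emph{separating point} if there is $\eps>0$ such that, for all $\iii\perp\jjj$,
\begin{equation}\label{eq:sep}
d(\varphi_{\ppp\iii}(x),\varphi_{\ppp\jjj}(x))>\eps\max\{s_{\ppp\iii},s_{\ppp\jjj}\}\quad\text{for some }\ppp\in I^*.
\end{equation}

\begin{lemma}\label{lem:sep}
A tractable IFS with a separating point satisfies the SOSC. The feasible set can be chosen so that every $\varphi_j$ maps it into itself.
\end{lemma}

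\begin{proof}
Let $x$ and $\eps$ be as in \eqref{eq:sep}. For $\iii\in I^*$ and $y\in M$ put
\[
f_\iii(y)=\sup_{\ppp\in I^*}\frac{d(\varphi_\ppp(y),\varphi_{\ppp\iii}(x))}{s_{\ppp\iii}}.
\]
Then $f_\iii(\varphi_\iii(x))=0$, and $f_\iii$ is Lipschitz by \eqref{eq:ifslip} and (W4). Hence $\OO=\bigcup_{\iii\in I^*}\{f_\iii<\eps/2\}$ is open and meets $E$. Since $f_{j\iii}(\varphi_j(y))\le f_\iii(y)$, we have $\varphi_j(\OO)\subset\OO$.

Suppose that $u\in\varphi_j(\OO)\cap\varphi_k(\OO)$ with $j\ne k$. Then $f_{j\iii}(u)<\eps/2$ and $f_{k\jjj}(u)<\eps/2$ for some $\iii,\jjj\in I^*$. By the triangle inequality, the pair $j\iii\perp k\jjj$ violates \eqref{eq:sep}. So the sets $\varphi_j(\OO)$ are pairwise disjoint, and $\OO$ is feasible by injectivity.
\end{proof}

Without conformality, we cannot tell in advance which of two nearly overlapping pieces will be the larger one after further maps are applied. In the next proof we therefore select the pairs from the inside out, and only afterwards choose one word from each pair, from the outside in.

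\begin{proposition}\label{prop:cluster}
Suppose that a tractable IFS has no separating point, and let $\hhh\in I^*$. Then there are $z\in E$ and words $\www_n$ with $|\www_n|\to\infty$ such that
\[
z\in E_{\www_n\hhh}\quad\text{and}\quad\#Z(z,s_{\www_n\hhh}/2)\ge n\qquad\text{for all }n\in\N.
\]
\end{proposition}

\begin{proof}
Let $N\in\N$, and let $\ppp_0\in I^*$ satisfy $s_{\ppp_0}<r_0$. Fix $\tau\in[\hhh]$ and put $x_N=\pi(\tau)$. For $l=N,\dots,1$ we define $\iii_l\perp\jjj_l$ and $x_{l-1}\in E$ as follows. Let
\[
a_l=|\hhh|+\sum_{j=l+1}^N\max\{|\iii_j|,|\jjj_j|\},\qquad\eps_l=\frac{D^{-a_l}}{4N}.
\]
Since $x_l$ is not separating, there are $\iii_l\perp\jjj_l$ such that
\[
d(\varphi_{\ppp\iii_l}(x_l),\varphi_{\ppp\jjj_l}(x_l))\le\eps_l\max\{s_{\ppp\iii_l},s_{\ppp\jjj_l}\}\qquad\text{for every }\ppp\in I^*.
\]
Put $x_{l-1}=\varphi_{\iii_l}(x_l)$.

Next, for $l=1,\dots,N$, label the words $\ppp_{l-1}\iii_l$ and $\ppp_{l-1}\jjj_l$ as $\ppp_l$ and $\qqq_l$ in such a way that $s_{\ppp_l}\ge s_{\qqq_l}$. Write $s=s_{\ppp_N\hhh}$, $y_l=\varphi_{\ppp_l}(x_l)$ and $z_l=\varphi_{\qqq_l}(x_l)$. By (W4),
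\[
d(y_l,z_l)\le\eps_ls_{\ppp_l}\le\eps_lD^{a_l}s=\frac{s}{4N}.
\]
The point $y_{l-1}=\varphi_{\ppp_{l-1}\iii_l}(x_l)$ is either $y_l$ or $z_l$, so also $d(y_{l-1},y_l)\le s/(4N)$. Consequently $d(z_l,y_N)\le s/4$ for every $l$.

Now $\omega=\ppp_N\tau$ is an address of $y_N$. The point $z_l$ has an address in $[\qqq_l]$, and this address first differs from $\omega$ at a position in $(|\ppp_{l-1}|,|\ppp_l|]$. Lemma \ref{lem:branch} with $\www=\ppp_N\hhh$ gives $\#Z(y_N,s/2)\ge N$. Since balls are open, there is $k\ge|\ppp_N\hhh|$ such that $\#Z(y,s/2)\ge N$ for all $y\in E_{\omega|_k}$.

Put $\www_N=\ppp_N$, and repeat the construction with $N+1$ and $\omega|_k$ in place of $N$ and $\ppp_0$. Starting from $N=1$, we obtain a nested sequence of pieces, and we let $z$ be their common point.
\end{proof}

\begin{theorem}\label{thm:sosc}
A tractable IFS with the finite clustering property has a separating point and satisfies the SOSC. In particular, this is the case for every tractable quasi-multiplicative IFS with $\HH^t(E)>0$.
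\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:cluster}, Lemma \ref{lem:sep} and Theorem \ref{thm:moran}.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $\varphi_i(x)=A_ix+v_i$ be invertible affine contractions of $\R^n$ whose invariant set $E$ is not a point. Assume that the matrices $A_i$ have no common invariant subspace other than $\{0\}$ and $\R^n$. Let $t$ satisfy $\lim_k\frac1k\log\sum_{\iii\in I^k}\|A_\iii\|^t=0$. Then the following are equivalent: $\HH^t(E)>0$, Ahlfors $t$-regularity of $E$, the finite clustering property, the ball condition, and the interior ball condition. Each of them implies the SOSC.
\end{corollary}

\begin{proof}
The linear span of $E-E$ is invariant and nonzero, so it is $\R^n$. Hence $A\mapsto\diam(AE)$ is a norm on matrices, and $s_\iii$ is comparable to $\|A_\iii\|$. It follows that the IFS is tractable and that $t$ is the zero of its pressure.

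Condition (Q) is due to Feng \cite{F09}; we recall the argument. Let $B$ and $C$ be matrices of norm one. The spans of the subspaces $A_\kkk C\R^n$, $0\le|\kkk|\le l$, increase strictly with $l$ until they become invariant. They therefore fill $\R^n$ when $l=n-1$, and so $\max_{|\kkk|<n}\|BA_\kkk C\|>0$. By compactness this maximum is bounded away from zero, which gives (Q). Now apply Theorems \ref{thm:moran} and \ref{thm:sosc}.
\end{proof}

\begin{remark}
If $t\le1$, then $t$ is the affinity dimension of the system. The last implication of the corollary cannot be reversed, since \cite{BKY} contains strongly separated irreducible examples of dimension less than one that are not Ahlfors regular. When the affinity dimension exceeds one, the Hausdorff measure in that dimension is a different problem, which we do not treat; see \cite{B}.
\end{remark}

\begin{example}
Quasi-multiplicativity cannot be omitted from Theorem \ref{thm:moran}. Consider
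\[
\varphi_1(x,y)=\bigl(\tfrac x5,\tfrac y4\bigr),\quad\varphi_2(x,y)=\bigl(\tfrac{x+2}5,\tfrac y4\bigr),\quad\varphi_3(x,y)=\bigl(\tfrac{x+4}5,\tfrac{y+15}{16}\bigr).
\]
The three fixed points are not collinear. As above, $s_\iii$ is comparable to $\|A_\iii\|$ and the IFS is tractable. Its pressure is
\[
P(u)=\log\max\{3\cdot5^{-u},\,2\cdot4^{-u}+16^{-u}\}.
\]
The second expression is less than $1$ at $u=2/3$, and $\log3/\log5>2/3$. Thus $t=\log3/\log5$. The projection of $E$ to the first axis is a strongly separated self-similar set of dimension $t$, so $\HH^t(E)>0$.

On the other hand, there is $a>0$ such that $s_\iii>r_n:=a4^{-n}$ for all $n$ and all $\iii\in\{1,2\}^n$. Let $k$ be the least integer with $5^{-k}<r_n$; then $n-k\to\infty$. If $\iii\in\{1,2\}^n$ begins with $k$ ones, then $\varphi_\iii(0)\in B(0,r_n)$, and so some extension $\iii1\cdots1$ belongs to $Z(0,r_n)$. Hence $\#Z(0,r_n)\ge2^{n-k}$ for large $n$, and finite clustering fails.
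\end{example}

\section{Semiconformal systems in complete metric spaces}\label{sec:semi}

An IFS is \emph{semiconformal} if there is $D\ge1$ such that
\begin{equation}\label{eq:semi}
D^{-1}s_\iii\,d(x,y)\le d(\varphi_\iii(x),\varphi_\iii(y))\le Ds_\iii\,d(x,y)
\end{equation}
for all $\iii\in I^*$ and $x,y\in M$. This is equivalent to the definition in \cite{RV}. It implies $D^{-1}s_\iii s_\jjj\le s_{\iii\jjj}\le Ds_\iii s_\jjj$, so a semiconformal IFS is tractable and quasi-multiplicative.

We call $x\in M$ a \emph{proper point} if there is $\rho>0$ such that $B(\varphi_\iii(x),\rho s_\iii)\subset\varphi_\iii(M)$ for all $\iii\in I^*$. By \eqref{eq:semi} we then have
\begin{equation}\label{eq:proper}
B(\varphi_\iii(x),as_\iii)\subset\varphi_\iii(B(x,Da))\qquad(\iii\in I^*,\ 0<a\le\rho).
\end{equation}
The set of proper points is open. It is mapped into itself by every $\varphi_\hhh$, because $\varphi_{\iii\hhh}(M)\subset\varphi_\iii(M)$ and $s_{\iii\hhh}\ge D^{-1}s_\hhh s_\iii$. The IFS is \emph{properly semiconformal} if the proper points are dense in $M$ and at least one of them lies in $E$. By \cite[Proposition 4.6]{RV}, this agrees with the original definition.

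The first half of the next lemma is essentially \cite[Remarks 4.7(i)]{RV}.

\begin{lemma}\label{lem:osc}
For a properly semiconformal IFS, the OSC implies the ball condition and the SOSC implies the interior ball condition.
\end{lemma}

\begin{proof}
Let $U$ be feasible and let $y\in U$ be a proper point. By \eqref{eq:proper} there is $a>0$ such that $B_\iii:=B(\varphi_\iii(y),as_\iii)\subset\varphi_\iii(U)$ for all $\iii$. Hence $B_\iii\cap B_\jjj=\emptyset$ whenever $\iii\perp\jjj$. Choose $\hhh$ so long that $D\dist(\varphi_\hhh(y),E)<1$. The balls $B_{\iii\hhh}$, $\iii\in Z(r)$, are pairwise disjoint and have radii at least $aD^{-2}s_\hhh r$. The centre of $B_{\iii\hhh}$ is at distance less than $r$ from $E_\iii$. This is the ball condition.

If $U$ meets $E$, then $E_\kkk\subset U$ for some $\kkk$. We may then take $y=\varphi_\kkk(x)$, where $x\in E$ is proper. For $\jjj\perp\iii$, the images of $y$ under the extensions of $\jjj$ lie outside $B_\iii$ and are dense in $E_\jjj$. So the interior ball condition holds with $x_\iii=\varphi_\iii(y)$.
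\end{proof}

We now replace doubling by compactness of a single ball. This is possible because Proposition \ref{prop:cluster} lets us prescribe where inside a piece the clusters appear.

\begin{proposition}\label{prop:compact}
Suppose that a semiconformal IFS has a proper point $x\in E$ with a compact neighbourhood in $M$. Then the ball condition implies the SOSC.
\end{proposition}

\begin{proof}
Take $\rho$ as in \eqref{eq:proper}, so small that $B(x,D\rho)$ is totally bounded. Choose $\hhh$ with $x\in E_\hhh$ and $3Ds_\hhh\le\rho$. Suppose that the ball condition holds and the SOSC fails. By Lemma \ref{lem:sep} there is no separating point. Let $z$ and $\www_n$ be given by Proposition \ref{prop:cluster}, and put $r_n=s_{\www_n\hhh}/2$.

For large $n$, the ball condition at $z$ provides $n$ points of $B(z,3r_n)$ at mutual distances at least $\delta r_n$. Both $z$ and $\varphi_{\www_n}(x)$ belong to $E_{\www_n\hhh}$, and $5r_n\le\rho s_{\www_n}$. Therefore
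\[
B(z,3r_n)\subset B(\varphi_{\www_n}(x),5r_n)\subset\varphi_{\www_n}(B(x,D\rho)).
\]
The preimages of our points under $\varphi_{\www_n}$ are $n$ points of $B(x,D\rho)$ at mutual distances at least
\[
\frac{\delta r_n}{Ds_{\www_n}}\ge\frac{\delta s_\hhh}{2D^2}.
\]
This bound does not depend on $n$, which contradicts total boundedness.
\end{proof}

\begin{lemma}\label{lem:open}
If all the maps of a semiconformal IFS are open, then every point of $M$ is proper. If moreover $M$ is locally compact, then $E$ is doubling.
\end{lemma}

\begin{proof}
Let $x\in M$. The set $F=E\cup\{x\}\cup\{\varphi_\iii(x):\iii\in I^*\}$ is compact, and each $\varphi_i$ maps it into itself. Since $\varphi_i(M)$ is open, there is $\eta>0$ with $B(\varphi_i(y),\eta)\subset\varphi_i(M)$ for all $y\in F$ and $i\in I$. Put $\rho=\eta/\max\{D,\diam(E)\}$.

Let $y\in F$, $\iii=i_1\cdots i_n$ and $u\in B(\varphi_\iii(y),\rho s_\iii)$. Then $d(u,\varphi_\iii(y))<\eta$, so $u\in\varphi_{i_1}(M)$. If $u=\varphi_{\iii|_k}(u_k)$ with $1\le k<n$, then
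\[
d(u_k,\varphi_{i_{k+1}\cdots i_n}(y))<D\rho s_\iii/s_{\iii|_k}\le\eta,
\]
and so $u_k\in\varphi_{i_{k+1}}(M)$. By induction $u\in\varphi_\iii(M)$. Thus all points of $F$ are proper, with the same $\rho$.

Now let $M$ be locally compact. Decrease $\rho$ so that $V=\{u:\dist(u,E)\le D\rho\}$ is compact, and cover $V$ by $\kappa$ sets of diameter less than $\rho/(2D^2)$. Given $y\in E$ and a small $r$, choose $\iii\in Z(2Dr/\rho)$ with $y\in E_\iii$. Then $\rho s_\iii>2r$, so $B(y,2r)\subset\varphi_\iii(V)$ by \eqref{eq:proper}. Hence $B(y,2r)$ is covered by $\kappa$ sets of diameter less than $r$. Large radii are handled by compactness of $E$.
\end{proof}

We can now prove the main result on semiconformal systems.

\begin{theorem}\label{thm:main}
For a semiconformal IFS in a complete metric space $M$, consider the following conditions:
\begin{enumerate}
\item The ball condition.
\item $\HH^t(E)>0$.
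\item The OSC.
\item The SOSC.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] Condition \textup{(2)} always implies \textup{(1)}, \textup{(3)} and \textup{(4)}, and that $E$ is Ahlfors $t$-regular.
\item[(b)] If the IFS is properly semiconformal, then \textup{(2)} holds if and only if \textup{(4)} holds and $E$ is doubling.
\item[(c)] If the IFS is properly semiconformal and $M$ is locally compact, then \textup{(1)}, \textup{(3)} and \textup{(4)} are equivalent.
\item[(d)] All four conditions are equivalent if $M$ is locally compact and the maps $\varphi_i$ are open. They are also equivalent if $M$ is Ahlfors regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorems \ref{thm:moran} and \ref{thm:sosc}. Part (b) follows from (a), Lemma \ref{lem:osc} and Theorem \ref{thm:moran}. For (c), note that (4) trivially implies (3), that (3) implies (1) by Lemma \ref{lem:osc}, and that (1) implies (4) by Proposition \ref{prop:compact}. The first claim of (d) follows from (b), (c) and Lemma \ref{lem:open}.

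Finally, let $M$ be Ahlfors $Q$-regular. Then $M$ is doubling, so (1) and (2) are equivalent by Theorem \ref{thm:moran}. It remains to show that (3) implies (2), and for this the volume argument of \cite{M,H} suffices. Let $U$ be a feasible ball. Each $\varphi_\iii$ is a homeomorphism onto a closed set, so $\varphi_\iii(U)$ is Borel. By \eqref{eq:semi}, the disjoint sets $\varphi_\iii(U)$, $\iii\in Z(x,r)$, have $\HH^Q$-measure at least $(r/D^2)^Q\HH^Q(U)$. They are contained in $B(x,Cr)$, where $C$ is independent of $x$ and $r$. Hence $K<\infty$.
\end{proof}

A complete doubling space is locally compact and its subsets are doubling, so (b) and (c) contain \cite[Theorem 4.9]{RV}. Part (d) applies to all bijective systems on locally compact spaces and, by invariance of domain, to all semiconformal systems on topological manifolds without boundary. We also obtain a characterization that involves no assumption on $M$.

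\begin{corollary}\label{cor:intrinsic}
A semiconformal IFS satisfies $\HH^t(E)>0$ if and only if $E$ is doubling and the restricted system $\{\varphi_i|_E\}$ on the space $E$ is properly semiconformal and satisfies the OSC.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}(b) and (c) with $M=E$. Conversely, let $\HH^t(E)>0$. By Theorem \ref{thm:main}(a) with $M=E$, only properness remains to be proved. Theorem \ref{thm:sosc} gives a separating point $x$. By \eqref{eq:sep} and \eqref{eq:semi}, we have $d(\varphi_\iii(x),\varphi_\jjj(x))\ge\eps D^{-2}s_\iii$ whenever $\iii\perp\jjj$. Applying this to all extensions of $\jjj$ gives $\dist(\varphi_\iii(x),E_\jjj)\ge\eps D^{-2}s_\iii$. Therefore
\[
E\cap B(\varphi_\iii(x),\eps D^{-2}s_\iii)\subset\varphi_\iii(E).
\]
Thus $x$ is proper for the restricted system. So are its images, and these are dense in $E$.
\end{proof}

\begin{example}
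Local compactness cannot be omitted from (c) or (d). The following is a variant of \cite[Example 3.1]{S96}. Let $G$ be the free group generated by $g_0$ and $g_1$, and let $T_i$ be left translation by $g_i$ on $\ell^2(G)$. On $M=\R\times\ell^2(G)$ consider the bijective similitudes
\[
\varphi_i(u,v)=\tfrac34(u+i,T_iv),\qquad i\in\{0,1\}.
\]
Here $E=[0,3]\times\{0\}$ is doubling and $t=\log2/\log(4/3)>1$. So $\HH^t(E)=0$, and by (b) the SOSC fails.

Let $e\in\ell^2(G)$ be the indicator function of the identity, and let $U=\R\times B(e,\frac12)$. If $(u,v)\in\varphi_\iii(U)$, then $|v|$ attains its maximum only at $g_{i_1}\cdots g_{i_n}$, and this element determines $\iii$. Hence $U$ is feasible.
\end{example}

\begin{example}
It is shown in \cite[Example 4.5]{RV} that properness cannot be omitted from (c). It cannot be omitted from (b) either, even for a compact subset of the line. K.~Kamalutdinov and A.~Tetenov \cite[Theorem 1]{KT} constructed six contracting similitudes of $\R$ with $\{0,1\}\subset E\subset[0,1]$ and $\HH^t(E)=0$, such that the only point common to two first-level pieces is $\varphi_3(0)=\varphi_4(1)$. Restrict these maps to $M=E$. The open set $U=E\cap(0,1)$ is mapped into itself, with pairwise disjoint images. So the SOSC holds in $M$.
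\end{example}

\section{Non-doubling limit sets}\label{sec:gauge}

It remains to see what separation gives when $E$ is not doubling. For semiconformal systems with the SOSC it is known that $E$ has Hausdorff dimension $t$; see \cite[Theorem 2.6]{S96} and \cite[Proposition 4.12]{RV}. For properly semiconformal systems we sharpen this to a statement about measures.

Write $g_\gamma(r)=r^t\log(1/r)^\gamma$ for small $r$. For $A\subset M$, let $\PP_0^t(A)$ be the limit, as $\eps\downarrow0$, of the supremum of $\sum_jr_j^t$ over families of disjoint balls $B(y_j,r_j)$ with $y_j\in A$ and $r_j<\eps$. The packing measure $\PP^t(E)$ is the infimum of $\sum_j\PP_0^t(A_j)$ over countable covers $\{A_j\}$ of $E$.

\begin{theorem}\label{thm:gauge}
If a quasi-multiplicative WCMC satisfies the interior ball condition, then $0<\PP^t(E)<\infty$ and $\HH^{g_\gamma}(E)>0$ for some $\gamma\ge0$. In particular, this holds for every properly semiconformal IFS with the SOSC.
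\end{theorem}

\begin{proof}
The last claim follows from the first by Lemma \ref{lem:osc}. By (W2) and (W3) there is $\ell\in\N$ with $s_{\iii\kkk}\le\delta s_\iii/2$ for all $\iii\in I^*$ and $\kkk\in I^\ell$. For each $\iii$ choose $\kkk(\iii)\in I^\ell$ with $x_\iii\in E_{\iii\kkk(\iii)}$. Call $n$ a \emph{good time} for $\omega$ if $\omega\in[\iii\kkk(\iii)]$, where $\iii=\omega|_n$. In that case
\begin{equation}\label{eq:good}
\dist(\pi(\omega),E_\jjj)\ge\delta s_\iii/2\qquad\text{for all }\jjj\perp\iii.
\end{equation}

By Lemma \ref{lem:gibbs} and (W4), there is $0<p<1$ with $\mu([\iii\kkk(\iii)])\ge p\mu([\iii])$ for all $\iii$. Whether $n$ is good depends only on $\omega|_{n+\ell}$. So, for $k\ell<n$, the set of $\omega$ for which none of $n-k\ell,\dots,n-\ell$ is good has measure at most $(1-p)^k$. Take $k$ to be a large multiple of $\log n$ and apply the Borel--Cantelli lemma. We find $b>0$ and a set $\Omega$ of full measure such that every $\omega\in\Omega$ has a good time in $[n-b\log n,n]$ for all large $n$.

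Let $\omega\in\Omega$ and let $r$ be small. Let $n$ be the largest integer with $\delta s_{\omega|_n}/2\ge r$. Then $s_{\omega|_n}<2Dr/\delta$ by (W4), and $n=O(\log(1/r))$ by (W2). If $n'\in[n-b\log n,n]$ is good, then \eqref{eq:good} and (W4) give
\[
m(B(\pi(\omega),r))\le\mu([\omega|_{n'}])\lesssim D^{tb\log n}s_{\omega|_n}^t=O(g_\gamma(r)),\qquad\gamma=tb\log D.
\]
Hence there is a set of positive outer $m$-measure on which $m(B(x,r))\le Cg_\gamma(r)$ for all $r<1/C$, with a fixed $C$. The mass distribution principle gives $\HH^{g_\gamma}(E)>0$.

The lower bound in \eqref{eq:balls} shows that $\PP_0^t(E)<\infty$. For positivity, let $A\subset E$ and $n_0\in\N$. For each $\omega\in\Omega\cap\pi^{-1}(A)$ choose a good time $n\ge n_0$. Among the resulting words $\omega|_n$, keep those that have no proper prefix in the collection. Their cylinders are disjoint and cover $\Omega\cap\pi^{-1}(A)$. Each such word $\iii$ comes with a point $y_\iii=\pi(\omega)\in A\cap E_\iii$ satisfying \eqref{eq:good}, so the balls $B(y_\iii,\delta s_\iii/4)$ are disjoint. Letting $n_0\to\infty$, we see that $\PP_0^t(A)\gtrsim\delta^t\mu^*(\pi^{-1}(A))$, where $\mu^*$ is outer measure. Summing over a cover of $E$ gives $\PP^t(E)>0$.
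\end{proof}

That the SOSC need not give positive measure in a general complete space goes back to \cite{S96}. Our final example shows that this can happen for a properly semiconformal system on a compact space. Hence doubling of $E$ cannot be omitted from Theorem \ref{thm:main}(b). It also shows that the logarithmic loss in Theorem \ref{thm:gauge} is of the right order.

\begin{example}
Let $q\ge2$ and $I=\{0,1,\dots,q\}$. For $\omega\in I^\infty$ and $n\ge0$, let $\omega[n]$ be the longest prefix of $\omega|_n$ that ends in $0$, or the empty word if there is none. Since $\omega[n]$ determines $\omega[n-1]$, the formula
\[
d(\omega,\tau)=\inf\{2^{-n}:\omega[n]=\tau[n]\}
\]
defines an ultrametric on a quotient $M$ of $I^\infty$. The space $M$ is compact and has diameter $1$. For $i\in I$ we have $(i\omega)[n+1]=(i\tau)[n+1]$ if and only if $\omega[n]=\tau[n]$. Thus $\omega\mapsto i\omega$ induces a similitude $\varphi_i$ of ratio $\frac12$. We have $E=M$, $s_\iii=2^{-|\iii|}$ and $2^t=q+1$.

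Let $x=\pi(000\cdots)$. Every address of a point of $B(\varphi_\iii(x),s_\iii)$ begins with $\iii0$. Hence $x$ is proper, and so are its images, which are dense. For the same reason $B(x,1)$ is feasible. So the IFS is properly semiconformal and satisfies the SOSC. We claim that
\[
\HH^{g_\gamma}(E)=0\qquad\text{whenever}\qquad0\le\gamma<\frac{\log q}{\log(1+1/q)}.
\]
The upper bound on $\gamma$ tends to infinity with $q$.

Put $\theta=q/(q+1)$ and choose $a$ with $\gamma/\log q<a<1/\log(1/\theta)$. For large $n$ let $l=\lfloor a\log n\rfloor$ and $J=\lfloor n/l\rfloor$, and split the positions $n+1,\dots,n+Jl$ into $J$ consecutive blocks of length $l$. Let $\nu$ be the uniform Bernoulli measure on $I^\infty$.

Group the words that have a block without zeros according to the prefix preceding the first such block. If this block ends at position $k$, then the group has $\nu$-measure $q^l2^{-kt}$, while its projection has diameter at most $2^{-k}$. The other words form a union of cylinders of level $n+Jl$, of total measure $(1-\theta^l)^J$. We obtain a cover of $E$ by sets of diameter at most $2^{-n}$ whose $g_\gamma$-sum is at most
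\[
(2n)^\gamma\bigl(q^{-l}+(1-\theta^l)^J\bigr)\le(2n)^\gamma\Bigl(qn^{-a\log q}+\exp\bigl(-Jn^{-a\log(1/\theta)}\bigr)\Bigr).
\]
By the choice of $a$, this tends to zero as $n\to\infty$.
\end{example}

\end{document}
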